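\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Mf}{\mathcal M_f(X)}
\newcommand{\Me}{\mathcal M_f^e(X)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\ri}{\operatorname{relint}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global Analytic Families of Ergodic Measures\\ with Prescribed Averages and Entropy}
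\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Birkhoff averages and entropy can be prescribed over their whole admissible region by a single analytic family of ergodic measures. The observables need only be continuous, zero entropy is allowed, and no hyperbolicity is assumed. For systems with positive entropy and an upper semicontinuous entropy map, such families exist if and only if ergodic measures are entropy-dense and zero entropy measures are dense. Two given ergodic measures with admissible invariants are then joined by an entire path of ergodic measures along which averages and entropy are both affine.

For uniformly hyperbolic systems and H\"older observables, the positive entropy part of the region, including its upper boundary, is realized by an analytic family of equilibrium measures. This contains the main theorem of Hou and Tian on analytic paths.

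For a class of $C^1$ partially hyperbolic diffeomorphisms, we obtain analytic families with prescribed entropy and center exponent, the exponent zero included.
\end{abstract}

\tableofcontents

\section{Introduction}

For many chaotic systems, every admissible value of the entropy and of finitely many Birkhoff averages is attained by an ergodic measure. Hou and Tian \cite{HT} recently asked whether such measures can be arranged in analytic paths. They constructed paths in uniformly hyperbolic systems with the entropy prescribed at the two endpoints. We consider the global form of their problem:
\begin{quote}\itshape
For which systems can one choose an ergodic measure as an analytic function of its own averages and entropy?
\end{quote}

The pointwise problem belongs to Katok's flexibility program and goes back to his horseshoe theorem \cite{Kat}. Sun \cite{Sun} realized all intermediate entropies for asymptotically entropy expansive systems with the approximate product property. Entropy and averages are prescribed jointly in \cite{DHT,HW,HLTYZ}. For partially hyperbolic diffeomorphisms, D\'iaz, Gelfert, Rams and Zhang \cite{DGRZ} constructed continuous paths of ergodic measures with a fixed center exponent and continuously varying entropy.

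A second line of work concerns the topology of the set of ergodic measures. This set is arcwise connected for mixing subshifts of finite type by Sigmund \cite{Sig}. The same holds whenever it is dense, by Lindenstrauss, Olsen and Sternfeld \cite{LOS}. These theorems give continuous paths only.

The analytic families known to us all come from thermodynamic formalism. In multifractal analysis, the measure of largest entropy with given averages depends analytically on those averages \cite{BSS,KW}. Hou and Tian reach smaller entropies by adding an auxiliary observable. Their main result, \cite[Theorem A]{HT}, applies to H\"older observables on uniformly hyperbolic systems. It gives a path with affine averages and prescribed positive entropies at the endpoints. In between, the entropy is analytic and at least the smaller endpoint value, but it is not prescribed.

We show that analyticity requires neither hyperbolicity nor regularity of the observables. It follows from density properties of ergodic measures, and these properties are also necessary.

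In what follows, $f$ is a continuous map of a compact metric space $(X,\rho)$. We write $\Mf$ and $\Me$ for the invariant and the ergodic probability measures, $S_\mu$ for the support of $\mu$, and $C_f$ for the closure of $\bigcup_{\mu\in\Mf}S_\mu$. Given $\Phi\in C(X)^d$, put
\[
\cP(\mu)=\int\Phi\,d\mu,\qquad \cQ(\mu)=(\cP(\mu),h_\mu(f)),\qquad \cR=\cP(\Mf),
\]
and $H(\alpha)=\sup\{h_\mu(f):\mu\in\Mf,\ \cP(\mu)=\alpha\}$. The \emph{admissible region} is
\[
\Omega=\{(\alpha,h):\alpha\in\ri\cR,\ 0\le h<H(\alpha)\}.
\]

Fix any $\sigma$-compact set $\cF\subset C(X)$ that contains the H\"older functions of all exponents. By the Arzel\`a--Ascoli theorem, the H\"older functions themselves form such a set. A family $\{\mu_z\}_{z\in S}$ with $S\subset\R^n$ is \emph{analytic} if the functions
\[
z\mapsto\int\psi\,d\mu_z,\qquad\psi\in\cF,
\]
extend holomorphically to a common neighborhood of $S$ in $\mathbb C^n$. It is \emph{entire} if they extend holomorphically to $\mathbb C^n$. We say that $\nu_n\to\mu$ \emph{with entropy} if $\nu_n\to\mu$ weak$^*$ and $h_{\nu_n}(f)\to h_\mu(f)$. Consider the following conditions.
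\begin{enumerate}
\item[(H1)] $0<\htop(f)<\infty$, and $\mu\mapsto h_\mu(f)$ is upper semicontinuous.
\item[(H2)] Every invariant measure is a limit with entropy of ergodic measures.
\item[(H3)] Measures of zero entropy are dense in $\Mf$.
\end{enumerate}

\begin{theoremalph}\label{thmA}
Assume {\rm(H1)}. Then {\rm(H2)} and {\rm(H3)} both hold if and only if, for every $d$ and every $\Phi\in C(X)^d$, there is an analytic family
\[
\{\mu_{\alpha,h}\}_{(\alpha,h)\in\Omega}\subset\Me
\]
such that, for all $(\alpha,h)\in\Omega$,
\begin{enumerate}
\item $\cP(\mu_{\alpha,h})=\alpha$ and $h_{\mu_{\alpha,h}}(f)=h$;
\item $S_{\mu_{\alpha,h}}=C_f$.
\end{enumerate}
\end{theoremalph}

In particular, every analytic curve $(\alpha(t),h(t))$ in $\Omega$ is realized exactly by an analytic path of ergodic measures. By \cite{PS} and \cite[Theorem 1.3]{Sun}, conditions (H1)--(H3) hold for every asymptotically entropy expansive system of positive entropy with the approximate product property. Besides the systems of \cite{HT}, this covers $\beta$-shifts, infinite transitive sofic shifts and all ergodic toral automorphisms.

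One can also prescribe the endpoint measures themselves.

\begin{theoremalph}\label{thmB}
Let $\Phi\in C(X)^d$, let $\mu_0,\mu_1\in\Me$, and put $\bar\mu=\frac12(\mu_0+\mu_1)$.
\begin{enumerate}
\item Suppose that $\Me$ is dense in $\Mf$ and $\cP(\bar\mu)\in\ri\cR$. Then $\mu_0$ and $\mu_1$ are joined by an entire path $\{\mu_t\}_{t\in[0,1]}\subset\Me$ such that $t\mapsto\cP(\mu_t)$ is affine and $S_{\mu_t}=C_f$ for $0<t<1$.
\item If {\rm(H1)--(H3)} hold and $\cQ(\bar\mu)\in\Omega$, then the path can be chosen so that $t\mapsto h_{\mu_t}(f)$ is affine as well.
\end{enumerate}
\end{theoremalph}

Taking $\Phi=0$ in the first part shows that, if ergodic measures are dense, any two of them lie on an entire path of ergodic measures. The condition $\cQ(\bar\mu)\in\Omega$ holds as soon as $\cQ(\mu_0)$ or $\cQ(\mu_1)$ belongs to $\Omega$.

Theorem \ref{thmA} makes no claim about mixing, and it has to exclude the boundary $h=H(\alpha)$ (Remark \ref{rem-sharp}). In the setting of \cite{HT} we recover both. Call $(X,f)$ \emph{uniformly hyperbolic} if it is a subshift of finite type, a locally maximal hyperbolic set of a $C^{1+\eps}$ diffeomorphism, or a repeller of a $C^{1+\eps}$ map.

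\begin{theoremalph}\label{thmC}
Let $(X,f)$ be uniformly hyperbolic and transitive, let $0<\gamma\le1$, and let $\Phi\in C^\gamma(X)^d$ satisfy $\Int\cR\ne\emptyset$. There is a real analytic map $G$ from a neighborhood of
\[
\Sigma=\{(\alpha,\tau):\alpha\in\Int\cR,\ 0\le\tau<\sqrt{H(\alpha)}\}
\]
to $C^\gamma(X)$ such that, for $(\alpha,\tau)\in\Sigma$, the equilibrium measure $m_{\alpha,\tau}$ of $G(\alpha,\tau)$ satisfies
\[
\cP(m_{\alpha,\tau})=\alpha,\qquad h_{m_{\alpha,\tau}}(f)=H(\alpha)-\tau^2.
\]
These measures are ergodic and fully supported, and they are Bernoulli if $f$ is mixing. The function $H$ is analytic on $\Int\cR$, and $(\alpha,\tau)\mapsto\int\psi\,dm_{\alpha,\tau}$ is analytic for every H\"older function $\psi$.
\end{theoremalph}

For $0<h<H(\alpha)$, the pair $(\alpha,h)$ is an analytic coordinate of this family. To deduce \cite[Theorem A]{HT}, restrict the family to a straight segment in the variables $(\alpha,\tau)$. The entropy $H(\alpha)-\tau^2$ is concave along the segment. Hence the segment stays in $\Sigma$, and the entropy is smallest at an endpoint. The upper bound on entropy used in \cite{HT}, the topological entropy of the level set of $\alpha$, equals $H(\alpha)$ by \cite{BSS}.

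Finally, let $f$ be a $C^1$ diffeomorphism of a closed manifold $M$ with a partially hyperbolic splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$, where $\dim E^c=1$. Put $\varphi^c=\log\|Df|_{E^c}\|$ and $\chi^c(\mu)=\int\varphi^c\,d\mu$, and let $[\chi_{\min},\chi_{\max}]$ be the range of $\chi^c$. Let $H^c(\chi)$ be the supremum of the entropies of the \emph{ergodic} measures with exponent $\chi$, and set
\[
\Omega^\pm=\{(\chi,h):\chi_{\min}<\chi<\chi_{\max},\ \pm\chi\ge0,\ 0<h<H^c(\chi)\}.
\]

\begin{theoremalph}\label{thmD}
Suppose that both strong foliations of $f$ are minimal and that $f$ has blender-horseshoes of stable and of unstable type. For either choice of sign:
\begin{enumerate}
\item there is an analytic family $\{\mu_{\chi,h}\}_{(\chi,h)\in\Omega^\pm}$ of ergodic measures in which $\mu_{\chi,h}$ has center exponent $\chi$ and entropy $h$;
\item any two ergodic measures whose exponent--entropy pairs lie in $\Omega^\pm$ are joined by an entire path of ergodic measures along which exponent and entropy are affine.
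\end{enumerate}
\end{theoremalph}

The corresponding result \cite[Theorem C]{HT} requires $C^{1+\eps}$ regularity and nonzero exponents, and prescribes entropy only at the endpoints. Theorem \ref{thmD} gives in particular entire paths of nonhyperbolic ergodic measures, where \cite{DGRZ} gives continuous ones. We do not know whether an analytic path with prescribed entropy can pass from negative to positive exponents. Without control of entropy, this is possible for $C^1$-generic $f$ in this class: ergodic measures are then dense by \cite[Theorem 3.5]{ABC}, and Theorem \ref{thmB}(1) applies.

\subsection*{Methods of proof}

The main step deforms a simplex of invariant measures into the set of ergodic measures, analytically and without changing averages or entropy. To each word of length $2^k$ in the vertices we attach a nearly ergodic measure, very close to the mean of the measures attached to its two halves. Choosing the letters independently with law $p$ and taking expectations gives a polynomial in $p$ of Bernstein type. The approximation errors can be made so small that these polynomials converge on every bounded complex set. The law of large numbers makes the limit ergodic. Repeated approximation of convex combinations by extreme points is classical for the Poulsen simplex \cite{LOS}. What we add is the random word, which turns this process into a power series.

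For Theorem \ref{thmC} we borrow from \cite{HT} the use of distances to finitely many periodic orbits to lower the entropy. We glue these potentials, approximate the result analytically, and solve for the temperature. For the exponent zero in Theorem \ref{thmD} we alternate between a horseshoe and a blender, as in \cite{DGRZ}, and use the control at all scales of Bochi, Bonatti and D\'iaz \cite{BBD}.

\subsection*{Outline of the paper}

Section \ref{sec2} collects the tools. Section \ref{sec3} proves the deformation result, Theorem \ref{thmE}, and derives Theorems \ref{thmA} and \ref{thmB}. Theorems \ref{thmC} and \ref{thmD} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Test functions}

Write $\cF=\bigcup_nF_n$ with $F_n$ compact. Choose $c_n>0$ such that $c_nF_n$ lies in the ball of radius $1/n$ of $C(X)$. Then $B=\{0\}\cup\bigcup_nc_nF_n$ is a compact subset of the unit ball, and every element of $\cF$ is a multiple of an element of $B$. For a signed measure $\mu$ put
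\[
\|\mu\|=\sup_{\psi\in B}\Big|\int\psi\,d\mu\Big|.
\]
Since $B$ is compact and has dense span, this norm induces the weak$^*$ topology on probability measures. Two probability measures are at distance at most $2$.

\subsection{Semicontinuous affine functions and ergodicity}\label{sec-aff}

Let $A:\Mf\to\R$ be bounded, affine and upper semicontinuous. The continuous affine functions strictly above $A$ form a downward directed family with infimum $A$ \cite[Corollary I.1.4]{Alf}. By separability, there is a \emph{sequence} of continuous affine functions $A_n\downarrow A$. By monotone convergence, $A$ respects countable convex combinations.

Under (H1), entropy is such a function. Ergodicity is detected by functions of the same kind. For $\psi\in C(X)$ write $S_n\psi=\sum_{j<n}\psi\circ f^j$, and let $\psi^*$ be the limit of $S_n\psi/n$ in $L^2(\mu)$. By convexity of the square and invariance of $\mu$,
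\[
\int(2^{-n}S_{2^n}\psi)^2\,d\mu\ \downarrow\ V_\psi(\mu):=\int(\psi^*)^2\,d\mu.
\]
So $V_\psi$ is bounded, affine and upper semicontinuous. The variance of $\psi^*$ is $V_\psi(\mu)-(\int\psi\,d\mu)^2$. Therefore $\mu$ is ergodic if and only if
\begin{equation}\label{eq-erg}
V_\psi(\mu)\le\Big(\int\psi\,d\mu\Big)^2
\end{equation}
for all $\psi$ in a set with dense span in $C(X)$.

Call $\nu\in\Mf$ \emph{$\eta$-ergodic} if $\nu\ge(1-\eta)\nu'$ for some ergodic $\nu'$. In that case $\psi^*$ is constant outside a set of $\nu$-measure at most $\eta$, so
\begin{equation}\label{eq-near}
V_\psi(\nu)\le\Big(\int\psi\,d\nu\Big)^2+4\eta\qquad(\psi\in B).
\end{equation}

\subsection{The admissible region}

Assume (H1). The function $H$ is concave, nonnegative and not identically zero. It is therefore positive and continuous on $\ri\cR$. Thus $\Omega$ is a nonempty, bounded, convex and relatively open subset of $\aff\cR\times[0,\infty)$. Concavity also gives
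\begin{equation}\label{eq-seg}
(1-t)z+t\cQ(\mu)\in\Omega\qquad(z\in\Omega,\ \mu\in\Mf,\ 0\le t<1).
\end{equation}

\subsection{Analytic approximation}

Let $O\subset\R^n$ be open and let $Y$ be a real Banach space. We use Whitney's approximation theorem in its vector valued form \cite{Whi,Kur}: for continuous $u_0:O\to Y$ and $\eps:O\to(0,\infty)$, there is a real analytic $u:O\to Y$ with $\|u-u_0\|_Y<\eps$ pointwise. Taking $\eps(z)$ smaller than the distance from $(z,u_0(z))$ to the complement of a given open set, we obtain the following.

\begin{lemma}\label{lem-whitney}
If an open subset of $O\times Y$ contains the graph of a continuous map $O\to Y$, then it contains the graph of a real analytic one.
\end{lemma}

\section{Analytic families for prescribed averages and entropy}\label{sec3}

We first state a result about simplices of measures. Theorems \ref{thmA}, \ref{thmB} and \ref{thmD} all follow from it.

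\subsection{Statement in the simplex form}

Let $T:\Mf\to\R^m$ be any map whose coordinates are bounded, affine and upper semicontinuous.

\begin{definition}
A convex set $\cK\subset\Mf$ is \emph{$T$-flexible} if, for all $\beta\in\cK$ and $\eta>0$, there is an $\eta$-ergodic $\nu\in\cK$ with $T(\nu)=T(\beta)$ and $\|\nu-\beta\|<\eta$.
\end{definition}

For a finite or countable set $I$, let $\Delta(I)$ be the set of probability vectors in $\ell^1(I)$.

\begin{theoremalph}\label{thmE}
Let $\cK$ be $T$-flexible and let $\{\mu_i\}_{i\in I}\subset\cK$. There is a map $E:\Delta(I)\to\Me$ such that:
\begin{enumerate}
\item for every $\psi\in\cF$, the function $p\mapsto\int\psi\,dE(p)$ extends holomorphically to all of $\ell^1(I;\mathbb C)$;
\item $T(E(p))=\sum_ip_iT(\mu_i)$;
\item $S_{E(p)}\supset S_{\mu_i}$ whenever $p_i>0$;
\item $E(p)=\mu_i$ if $p_i=1$ and $\mu_i$ is ergodic.
\end{enumerate}
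\end{theoremalph}

\subsection{Auxiliary lemmas}

\subsubsection{Flexible sets}

\begin{lemma}\label{lem-correct}
Let $\cK\subset\Mf$ be convex. Suppose that for each $\beta\in\cK$ there is an affine subspace $L\ni T(\beta)$ such that:
\begin{enumerate}
\item $T(\cK)$ contains a neighborhood of $T(\beta)$ in $L$;
\item there are ergodic $\nu_n\in\cK$ with $\nu_n\to\beta$, $T(\nu_n)\in L$ and $T(\nu_n)\to T(\beta)$.
\end{enumerate}
Then $\cK$ is $T$-flexible.
\end{lemma}

\begin{proof}
Fix $0<\eta<1$. For large $n$, the point $T(\beta)+\frac{1-\eta}{\eta}(T(\beta)-T(\nu_n))$ equals $T(\kappa_n)$ for some $\kappa_n\in\cK$. The measure $\nu=(1-\eta)\nu_n+\eta\kappa_n\in\cK$ is $\eta$-ergodic. It satisfies $T(\nu)=T(\beta)$ and $\|\nu-\beta\|\le\|\nu_n-\beta\|+2\eta$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-flex}
\leavevmode
\begin{enumerate}
\item Under {\rm(H1)--(H3)}, the set $\cQ^{-1}(\Omega)$ is $\cQ$-flexible, and every point of $\Omega$ is the image under $\cQ$ of an invariant measure with support $C_f$.
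\item If $\Me$ is dense, the same holds with $\cP$ and $\ri\cR$ in place of $\cQ$ and $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The zero entropy measures form a dense convex set. Their image under $\cP$ is convex and dense in $\cR$, so it contains $\ri\cR$. Taking convex combinations with measures that have the same averages $\alpha$ and entropy close to $H(\alpha)$, we get $\Omega\subset\cQ(\Mf)$.

Let $\cQ(\beta)\in\Omega$. If $h_\beta(f)>0$, then (H2) gives the hypotheses of Lemma \ref{lem-correct} with $L=\aff\cR\times\R$. If $h_\beta(f)=0$, take $L=\aff\cR\times\{0\}$. The ergodic measures and the zero entropy measures are both dense $G_\delta$ sets, so $\beta$ is a limit of ergodic measures of zero entropy. In both cases the approximating measures eventually lie in $\cQ^{-1}(\Omega)$. This proves flexibility.

Let $(\zeta_i)_{i\ge1}$ be a dense sequence of zero entropy measures, and put $\omega=\sum2^{-i}\zeta_i$. Then $h_\omega(f)=0$ and $S_\omega=C_f$. For $z\in\Omega$ and small $\eta>0$, the point $(z-\eta\cQ(\omega))/(1-\eta)$ lies in $\Omega$, so it equals $\cQ(\kappa)$ for some $\kappa$. The measure $(1-\eta)\kappa+\eta\omega$ has image $z$ and support $C_f$.

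(2) Apply Lemma \ref{lem-correct} with $L=\aff\cR$, and repeat the last paragraph with any dense sequence $(\zeta_i)$.
\end{proof}

\subsubsection{Analytic barycentric coordinates}

\begin{lemma}\label{lem-bary}
Let $U$ be a nonempty, bounded, convex and relatively open subset of $\{z\in\R^n:z_n\ge0\}$. There are countably many points $z^i\in U$, $i\in I$, and a real analytic map $p$ from a neighborhood of $U$ in $\R^n$ to $\ell^1(I)$ such that
\[
p(z)\in\Delta(I)\quad\text{and}\quad\sum_ip_i(z)z^i=z\qquad(z\in U).
\]
\end{lemma}

\begin{proof}
We first treat an arbitrary bounded \emph{open} convex set $U$, using the standard exponential family. Let $(z^i)_{i\ge1}$ be dense in $U$, and put $Z(\theta)=\sum_i2^{-i}e^{\langle\theta,z^i\rangle}$. The Hessian of $\log Z$ is the covariance matrix of a distribution that lies in no hyperplane, so it is positive definite. Each $z\in U$ is interior to the convex hull of finitely many $z^i$. Hence $\log Z(\theta)-\langle\theta,z\rangle\to\infty$ as $|\theta|\to\infty$. Thus the equation $\nabla\log Z(\theta)=z$ has a unique solution $\theta(z)$, which is analytic by the inverse function theorem. Set
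\[
p_i(z)=2^{-i}e^{\langle\theta(z),z^i\rangle}/Z(\theta(z)).
\]
This map is analytic into $\ell^1$ because the $z^i$ are bounded.

Now suppose that $U^0=U\cap\{z_n=0\}$ is nonempty, and let $U^+=U\setminus U^0$. The first part gives coordinates $p^+$ on $U^+$ and, within the hyperplane, coordinates $p^0$ on $U^0$. (If $n=1$, then $U^0$ is a point and $p^0=1$.) Let $O$ be the union of $U$ and its reflection in the hyperplane. This set is open.

For $z\in O$, consider the vectors $v$ with $v_n=1$ and $z-z_nv\in U^0$. They form a nonempty convex set, and the condition is open in $(z,v)\in O\times\{v_n=1\}$. A partition of unity gives a continuous choice of $v$, and Lemma \ref{lem-whitney} gives an analytic choice $v(z)$. The same lemma gives an analytic $\delta:O\to(0,\infty)$ with $z+\delta(z)v(z)\in O$.

On the neighborhood $\{z\in O:z_n+\delta(z)>0\}$ of $U$ we have $z+\delta v\in U^+$ and
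\[
z=\frac{z_n}{z_n+\delta}(z+\delta v)+\frac{\delta}{z_n+\delta}(z-z_nv).
\]
On the disjoint union of the two index sets we may therefore take
\[
p(z)=\Big(\frac{z_n}{z_n+\delta}\,p^+(z+\delta v),\ \frac{\delta}{z_n+\delta}\,p^0(z-z_nv)\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmE}}

\begin{proof}[Proof of Theorem \ref{thmE}]
Let $(\psi_j)$ be a dense sequence in $B$. Let $A^1,A^2,\dots$ list the coordinates of $T$ and the functions $V_{\psi_j}$. Choose continuous affine functions $A^j_n\downarrow A^j$ as in Section \ref{sec-aff}. Choose continuous functions $g_1,g_2,\ldots\ge0$ such that the sets $\{g_j>0\}$ form a base of the topology of $X$. Put $\eps_k=2^{-4^k}$, and let $W_k=I^{2^k}$ be the set of words of length $2^k$.

\medskip\noindent\emph{Step 1: measures attached to words.}
By induction on $k$, we define a measure $\nu_w\in\cK$ and an integer $n(w)$ for each $w\in W_k$. For $i\in W_0=I$, put $\nu_i=\mu_i$ and $n(i)=1$. For $k\ge1$, write $w=w'w''$ with $w',w''\in W_{k-1}$, and put
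\[
\beta_w=\tfrac12(\nu_{w'}+\nu_{w''})\in\cK.
\]
We choose $\nu_w\in\cK$ so that:
\begin{enumerate}
\item[(a)] $\nu_w$ is $\eps_k$-ergodic, $T(\nu_w)=T(\beta_w)$ and $\|\nu_w-\beta_w\|\le\eps_k$;
\item[(b)] $A^j_n(\nu_w)\le A^j_n(\beta_w)+\eps_k$ for $j\le k$ and $n\le\max\{n(w'),n(w'')\}$;
\item[(c)] $S_{\nu_w}\supset S_{\beta_w}$, and $\int g_j\,d\nu_w\ge(1-\eps_k)\int g_j\,d\beta_w$ for $j\le k$.
\end{enumerate}
If $\beta_w$ is ergodic, take $\nu_w=\beta_w$. Otherwise take $\nu_w=(1-\eta)\nu+\eta\beta_w$, where $\nu$ is given by flexibility at $\beta_w$ with a small $\eta$. This measure is $2\eta$-ergodic and $\eta$-close to $\beta_w$. The finitely many inequalities in (b) and (c) hold throughout a neighborhood of $\beta_w$, so a small enough $\eta$ works.

Having chosen $\nu_w$, choose $n(w)\ge\max\{n(w'),n(w'')\}$ so large that
\begin{enumerate}
\item[(d)] $A^j_{n(w)}(\nu_w)\le A^j(\nu_w)+\eps_k$ for $j\le k$.
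\end{enumerate}

\medskip\noindent\emph{Step 2: the limit and its holomorphic extension.}
For $w=i_1\cdots i_{2^k}$ and $p\in\ell^1(I;\mathbb C)$, put $p^w=p_{i_1}\cdots p_{i_{2^k}}$. Define
\[
E_k(p)=\sum_{w\in W_k}p^w\nu_w,\qquad D_k(p)=\sum_{w\in W_k}p^w(\nu_w-\beta_w).
\]
By (a), for $\psi\in B$ and all $p\in\ell^1(I;\mathbb C)$,
\begin{equation}\label{eq-bound}
\Big|\int\psi\,dD_k(p)\Big|\le2^{-4^k}\|p\|_1^{2^k}.
\end{equation}
If $p\in\Delta(I)$, then $E_k(p)\in\Mf$ and
\begin{equation}\label{eq-mean}
\sum_{w\in W_k}p^w\beta_w=E_{k-1}(p).
\end{equation}
So $E_k(p)-E_{k-1}(p)=D_k(p)$ on $\Delta(I)$. By \eqref{eq-bound}, $E_k(p)$ converges to some $E(p)\in\Mf$, and
\[
\int\psi\,dE(p)=\int\psi\,dE_0(p)+\sum_{k\ge1}\int\psi\,dD_k(p).
\]
The right side is a series of continuous polynomials on $\ell^1(I;\mathbb C)$. By \eqref{eq-bound}, it converges uniformly on bounded sets. This proves (1). If $\mu_i$ is ergodic, then $\nu_{i\cdots i}=\mu_i$ at every stage, which proves (4).

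From now on $p\in\Delta(I)$ is fixed. We write $E_k$ and $E$ for $E_k(p)$ and $E(p)$.

\medskip\noindent\emph{Step 3: the semicontinuous functions pass to the limit.}
We claim that, for each $A=A^j$,
\begin{equation}\label{eq-limit}
A(E)=\lim_{k\to\infty}A(E_k).
\end{equation}
Upper semicontinuity gives $A(E)\ge\limsup_kA(E_k)$. For the other inequality, write $A_n=A^j_n$ and fix $k\ge j$ and $n\ge1$. Put
\[
m(w)=\min\{n,n(w)\},\qquad a_l=\sum_{w\in W_l}p^wA_{m(w)}(\nu_w).
\]
Let $l>k$ and $w=w'w''\in W_l$, and set $m'=\max\{m(w'),m(w'')\}$. Then $m'\le m(w)$ and $m'\le\max\{n(w'),n(w'')\}$. Since $A_n$ decreases in $n$, property (b) gives
\begin{align*}
A_{m(w)}(\nu_w)\le A_{m'}(\nu_w)&\le A_{m'}(\beta_w)+\eps_l\\
&\le\tfrac12\big(A_{m(w')}(\nu_{w'})+A_{m(w'')}(\nu_{w''})\big)+\eps_l.
\end{align*}
Summing over $w$, we obtain $a_l\le a_{l-1}+\eps_l$. Also $A_n(E_l)\le a_l$, because $m(w)\le n$. Letting $l\to\infty$ and using continuity of $A_n$, we get
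\[
A(E)\le A_n(E)\le\sum_{w\in W_k}p^wA_{\min\{n,n(w)\}}(\nu_w)+\sum_{l>k}\eps_l.
\]
Now let $n\to\infty$. Dominated convergence and (d) give
\[
A(E)\le\sum_{w\in W_k}p^wA(\nu_w)+\sum_{l\ge k}\eps_l=A(E_k)+\sum_{l\ge k}\eps_l.
\]
This proves \eqref{eq-limit}. By (a) and \eqref{eq-mean}, $T(E_k)=T(E_0)$ for all $k$. So \eqref{eq-limit} implies (2).

\medskip\noindent\emph{Step 4: ergodicity.}
Fix $\psi=\psi_j$. Regard $\xi_k(w)=\int\psi\,d\nu_w$ as a random variable on $W_k$ with the probabilities $p^w$. Its mean is $\int\psi\,dE_k$. Let $\sigma_k$ be its standard deviation. The two halves $w'$ and $w''$ are independent, and by (a),
\[
\big|\xi_k(w)-\tfrac12\big(\xi_{k-1}(w')+\xi_{k-1}(w'')\big)\big|\le\eps_k.
\]
Hence $\sigma_k\le\sigma_{k-1}/\sqrt2+\eps_k$, and so $\sigma_k\to0$. By \eqref{eq-near},
\[
V_\psi(E_k)=\sum_{w\in W_k}p^wV_\psi(\nu_w)\le\Big(\int\psi\,dE_k\Big)^2+\sigma_k^2+4\eps_k.
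\]
By \eqref{eq-limit}, $E$ satisfies \eqref{eq-erg} for every $\psi_j$. Thus $E$ is ergodic.

\medskip\noindent\emph{Step 5: support.}
Suppose that $\int g_j\,dE_0>0$. By (c) and \eqref{eq-mean}, the supports of the $E_k$ increase with $k$, so $\int g_j\,dE_j>0$. The inequality in (c) then gives
\[
\int g_j\,dE\ge\prod_{k>j}(1-\eps_k)\int g_j\,dE_j>0.
\]
Hence $S_E\supset S_{E_0}$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (H2) and (H3). Apply Lemma \ref{lem-bary} to $\Omega$ inside $\aff\cR\times\R$, obtaining points $z^i$ and a map $p$. After composing with an affine projection, we may regard $p$ as defined on a neighborhood of $\Omega$ in $\R^{d+1}$. By Lemma \ref{lem-flex}, there are measures $\mu_i$ with $\cQ(\mu_i)=z^i$ and $S_{\mu_i}=C_f$, and they lie in the $\cQ$-flexible set $\cQ^{-1}(\Omega)$. Let $E$ be given by Theorem \ref{thmE}, and define
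\[
\mu_z=E(p(z)),\qquad z\in\Omega.
\]
These measures are ergodic, have support $C_f$, and satisfy $\cQ(\mu_z)=\sum_ip_i(z)z^i=z$. The map $p$ extends holomorphically to a complex neighborhood of $\Omega$. Hence $\int\psi\,d\mu_z$ extends to that neighborhood for every $\psi\in\cF$.

Conversely, suppose that the families exist, and let $\mu\in\Mf$. Let $\Phi$ consist of the first $d$ terms of a dense sequence in $C(X)$. By \eqref{eq-seg}, $\cQ(\mu)\in\overline\Omega$. Also, $(\cP(\mu),0)$ lies in the closure of $\ri\cR\times\{0\}\subset\Omega$. So there are ergodic measures $\nu_d$ and $\nu_d'$ with
\[
|\cQ(\nu_d)-\cQ(\mu)|<1/d,\qquad|\cP(\nu_d')-\cP(\mu)|<1/d,\qquad h_{\nu_d'}(f)=0.
\]
Letting $d\to\infty$ gives (H2) and (H3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $(T,U)$ be $(\cP,\ri\cR)$ in case (1) and $(\cQ,\Omega)$ in case (2). A segment from a point of $T^{-1}(U)$ to any invariant measure stays in $T^{-1}(U)$, except possibly at its far end; in case (2) this is \eqref{eq-seg}. Since $\bar\mu\in T^{-1}(U)$, the set $\cK=T^{-1}(U)\cup\{\mu_0,\mu_1\}$ is convex. It is $T$-flexible, by Lemma \ref{lem-flex} and the ergodicity of $\mu_0$ and $\mu_1$. That lemma also gives a measure $\mu_*$ with $T(\mu_*)=T(\bar\mu)$ and $S_{\mu_*}=C_f$. Apply Theorem \ref{thmE} to $(\mu_0,\mu_*,\mu_1)$, and set
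\[
\mu_t=E\big((1-t)^2,\ 2t(1-t),\ t^2\big).
\]
This path is entire and has the required endpoints and supports. Moreover, $T(\mu_t)=(1-t)T(\mu_0)+tT(\mu_1)$.
\end{proof}

\begin{remark}\label{rem-sharp}
Two restrictions in Theorem \ref{thmA} cannot be removed.

First, one cannot take $\cF=C(X)$. If $t\mapsto\int\psi\,d\mu_t$ is differentiable for every continuous $\psi$, then the uniform boundedness principle makes $\mu_t$ continuous in total variation. Distinct ergodic measures are mutually singular, so such a path of ergodic measures is constant.

Second, one cannot include $h=H(\alpha)$. Hofbauer \cite{Hof} gave a continuous potential $\varphi$ on a full shift with exactly two ergodic equilibrium measures, and they give different integrals to $\varphi$. Take $\Phi=\varphi$ and $\alpha$ strictly between these integrals. A measure with invariants $(\alpha,H(\alpha))$ is then an equilibrium measure different from both, so it is not ergodic.
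\end{remark}

\section{Analytic families of equilibrium measures with prescribed averages and entropy}\label{sec4}

Let $(X,f)$ be uniformly hyperbolic and transitive. We use the following classical facts \cite{Bow,Rue,PU}.
\begin{itemize}
\item The entropy map is upper semicontinuous, and periodic measures are dense.
\item Each H\"older potential $g$ has a unique equilibrium measure $m_g$. It is ergodic and fully supported, and it is Bernoulli if $f$ is mixing.
\item The pressure $P$ is analytic on each $C^\gamma(X)$, and $DP(g)\psi=\int\psi\,dm_g$.
\item $D^2P(g)(\psi,\psi)>0$ unless $\psi$ has the same integral for all invariant measures.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmC}]
Write $\mathcal M_\alpha=\cP^{-1}(\alpha)$. For $\alpha\in\Int\cR$ and $u\in C^\gamma(X)$, put
\[
b(\alpha,u)=\max_{\mu\in\mathcal M_\alpha}\int u\,d\mu,
\]
and let $e(\alpha,u)$ be the largest entropy of a measure attaining this maximum. The function $b$ is concave in $\alpha$ and $1$-Lipschitz in $u$, hence continuous. So limits of maximizing measures are maximizing, and $e$ is upper semicontinuous.

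\medskip\noindent\emph{Step 1: potentials that lower the entropy.}
Take a dense sequence of periodic measures, and let $Y_k$ be the union of the first $k$ orbits. The open sets $U_k=\Int\cP(\mathcal M_f(Y_k))$ cover $\Int\cR$. Let $(c_k)$ be a locally finite partition of unity subordinate to $(U_k)$. Define a continuous map $u^0:\Int\cR\to C^\gamma(X)$ by
\[
u^0(\alpha)=-\sum_kc_k(\alpha)\,\rho(\,\cdot\,,Y_k).
\]
Let $k$ be the least index with $c_k(\alpha)>0$. The function $u^0(\alpha)\le0$ vanishes exactly on the finite set $Y_k$, and $Y_k$ carries a measure in $\mathcal M_\alpha$. Hence $e(\alpha,u^0(\alpha))=0$.

Consider the open set $O=\{z=(\alpha,\tau):\alpha\in\Int\cR,\ \tau^2<H(\alpha)\}$. By Lemma \ref{lem-whitney}, there is an analytic map $z\mapsto u_z$ from $O$ to $C^\gamma(X)$ such that
\begin{equation}\label{eq-low}
e(\alpha,u_z)<H(\alpha)-\tau^2.
\end{equation}

\medskip\noindent\emph{Step 2: fixing the averages.}
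By \eqref{eq-low}, $\int u_z\,d\mu$ is not constant on $\mathcal M_\alpha$. Since also $\Int\cR\ne\emptyset$, no function $su_z+\langle q,\Phi\rangle$ with $(s,q)\ne0$ has the same integral for all invariant measures. Therefore
\[
\Pi_z(s,q)=P(su_z+\langle q,\Phi\rangle)-\langle q,\alpha\rangle
\]
has positive definite Hessian in $(s,q)$. If $\cR$ contains the ball of radius $r$ about $\alpha$, then $\Pi_z(s,q)\ge r|q|-|s|\,\|u_z\|_\infty$. So $\Pi_z(s,\cdot)$ has a unique minimum point $q(z,s)$. By the implicit function theorem, $q$ is analytic on $O\times\R$.

Let $F(z,s)$ be the minimum value, and let $\nu_{z,s}$ be the equilibrium measure of $su_z+\langle q(z,s),\Phi\rangle$. The equation $\partial_q\Pi_z=0$ says that $\cP(\nu_{z,s})=\alpha$. By the variational principle,
\begin{equation}\label{eq-F}
F(z,s)=h_{\nu_{z,s}}(f)+s\int u_z\,d\nu_{z,s}=\max_{\mu\in\mathcal M_\alpha}\Big(h_\mu(f)+s\int u_z\,d\mu\Big).
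\end{equation}
In particular $H(\alpha)=F(z,0)$ is analytic. Moreover, $F_s=\int u_z\,d\nu_{z,s}$. Finally $F_{ss}>0$, since it is a Schur complement of the Hessian of $\Pi_z$.

\medskip\noindent\emph{Step 3: fixing the entropy.}
The entropy of $\nu_{z,s}$ is $F-sF_s$, whose derivative in $s$ is $-sF_{ss}$. Thus
\[
H(\alpha)-h_{\nu_{z,s}}(f)=s^2J(z,s),\qquad J(z,s)=\int_0^1tF_{ss}(z,ts)\,dt>0.
\]
The function $\Theta=s\sqrt J$ is analytic. It satisfies $\Theta(z,0)=0$ and $\Theta_s=F_{ss}/(2\sqrt J)>0$.

By \eqref{eq-F}, $\int u_z\,d\nu_{z,s}\ge b(\alpha,u_z)-\htop(f)/s$ for $s>0$. So every limit point of $\nu_{z,s}$ as $s\to+\infty$ maximizes $\int u_z\,d\mu$ on $\mathcal M_\alpha$. Upper semicontinuity of entropy and \eqref{eq-low} now give $\Theta(z,s)>|\tau|$ for large $s$. Hence, for $z\in\Sigma$, the equation $\Theta(z,s)=\tau$ has a unique solution $s(z)$. By the implicit function theorem, $s(z)$ is defined and analytic on a neighborhood of $\Sigma$. Put
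\[
G(z)=s(z)u_z+\langle q(z,s(z)),\Phi\rangle.
\]
Its equilibrium measure has averages $\alpha$ and entropy $H(\alpha)-\tau^2$. If $\psi\in C^{\gamma'}(X)$ with $\gamma'\le\gamma$, then $G$ is also analytic into $C^{\gamma'}(X)$. So $\int\psi\,dm_{G(z)}=DP(G(z))\psi$ is analytic.
\end{proof}

\section{Analytic families for prescribed center exponents and entropy}\label{sec5}

Let $f$ be as in Theorem \ref{thmD}. It suffices to treat $\Omega^-$, since passing to $f^{-1}$ exchanges the signs. By a \emph{contracting horseshoe} we mean a totally disconnected, transitive, locally maximal hyperbolic set with stable bundle $E^{ss}\oplus E^c$. We use five known facts.
\begin{enumerate}
\item[(P1)] The entropy map is upper semicontinuous \cite{LVY}.
\item[(P2)] Every ergodic measure with $\chi^c\le0$ is a limit with entropy of ergodic measures on contracting horseshoes. See \cite{Gel} for $\chi^c<0$ and \cite{DGS,YZ} for $\chi^c=0$.
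\item[(P3)] Any two contracting horseshoes are homoclinically related, and so lie in a third one \cite[Section 4]{DGZ}.
\item[(P4)] Let $\Gamma$ be the unstable blender-horseshoe. Then $E^c$ is uniformly expanded on $\Gamma$, and every strong unstable disk of sufficiently large radius meets $W^s_{\rm loc}(\Gamma)$. Indeed, an open family of strong unstable disks meets $W^s_{\rm loc}(\Gamma)$ \cite{BD}, and by minimality every large disk contains a member of this family.
\item[(P5)] Every $\chi\in(\chi_{\min},\chi_{\max})$ is the exponent of an ergodic measure of zero entropy \cite{DGRZ}.
\end{enumerate}

Let $\cK_0$ be the set of limits with entropy of ergodic measures on contracting horseshoes. By (P2), it contains every ergodic measure with $\chi^c\le0$. It is convex, by (P3) and because each horseshoe satisfies (H2).

\begin{lemma}\label{lem-zero}
Let $\beta\in\cK_0$ satisfy $\chi^c(\beta)=0$ and $h_\beta(f)>0$. Then $\beta$ is a limit with entropy of ergodic measures whose center exponent is exactly zero.
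\end{lemma}

\begin{proof}
We use an adapted metric, in which $f^{-1}$ contracts strong unstable leaves by a factor $\lambda<1$. Let $D(x,r)$ be the closed ball of radius $r$ about $x$ in its strong unstable leaf. Fix $a>0$ such that all invariant measures on $\Gamma$ have exponent at least $2a$. Let $0<\eta<\min\{1,a/2,h_\beta(f)\}$. Choose an ergodic measure $m$ on a contracting horseshoe $\Lambda$ with
\[
\|m-\beta\|<\eta,\qquad-\eta<\chi^c(m)<0,\qquad h_m(f)>h_\beta(f)-\eta,
\]
and put $b=|\chi^c(m)|/2$.

By the theorems of Birkhoff and Egorov, the empirical measures converge to $m$ uniformly on a subset of $\Lambda$ of measure greater than $1/2$. By Katok's entropy formula \cite{Kat}, there is a small $\delta>0$ such that, for all large $n$, this subset contains an $(n,5\delta)$-separated set $F$ with $\#F\ge e^{n(h_\beta(f)-\eta)}$.

\medskip\noindent\emph{Step 1: blocks.}
The local stable manifolds $W^s_\delta(y)$, $y\in\Lambda$, have uniform size and are uniformly transverse to the strong unstable foliation. By minimality and (P4), there is $n_0$ such that, for all $x\in M$, the disk $f^{n_0}D(x,\delta/2)$ meets each of them and also meets $W^s_{\rm loc}(\Gamma)$. Put $N=n_0+n$.

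For each $x\in M$ and each symbol $y\in F\cup\{+\}$, choose a point $[x,y]\in D(x,\delta/2)$. We require that $f^{n_0}[x,y]\in W^s_\delta(y)$ if $y\in F$, and that $f^{n_0}[x,+]\in W^s_{\rm loc}(\Gamma)$. A starting point $x_0$ and a word $y_1y_2\cdots$ then determine points and disks
\[
x_k=f^N[x_{k-1},y_k],\qquad Z_k=f^{-kN}D(x_k,\delta).
\]
For $z\in Z_k$ and $0\le i\le N$ we have
\begin{equation}\label{eq-shadow}
f^{(k-1)N+i}z\in D\big(f^i[x_{k-1},y_k],\lambda^{N-i}\delta\big).
\end{equation}
In particular, $Z_k\subset Z_{k-1}$ once $\lambda^N\le1/2$.

Let $\mathcal E$ be the empirical measure of the block $f^{(k-1)N}z,\dots,f^{kN-1}z$. Let $n\to\infty$. By \eqref{eq-shadow}, $\mathcal E$ approaches $m$ if $y_k\in F$, and approaches $\mathcal M_f(\Gamma)$ if $y_k=+$. This happens uniformly in all the choices. Fix $n$ so large that $\lambda^N\le1/2$, $n/N>1-\eta$, and
\begin{equation}\label{eq-block}
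\begin{aligned}
&\|\mathcal E-\beta\|<\eta\ \text{ and }\ -\eta<\textstyle\int\varphi^c\,d\mathcal E<-b&&\text{if }y_k\in F,\\
&\textstyle\int\varphi^c\,d\mathcal E>a&&\text{if }y_k=+.
\end{aligned}
\end{equation}

\medskip\noindent\emph{Step 2: control at all scales.}
A \emph{rule} of length $k$ makes a decision at each of $k$ steps, depending on the starting point and the previous symbols. It decides either that the next symbol is $+$, or that it is an arbitrary element of $F$. The \emph{averages} of the rule are the values of $S_{kN}\varphi^c/(kN)$ on $Z_k$, over all starting points and all words that obey it.

Put $b_j=4^{-j}b$. We construct rules $R_j^\pm$ of length $k_j$. Let $k_0=1$, let $R_0^+$ prescribe $+$, and let $R_0^-$ prescribe an element of $F$. Their averages are at least $b_0$ and at most $-b_0$, respectively. For $j\ge1$, the rule $R_j^\pm$ will consist of successive runs of $R_{j-1}^+$ and $R_{j-1}^-$, and its averages will lie in $\pm[b_j,3b_j]$.

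To define $R_j^\pm$, let $c=\pm2b_j$ and $\ell=k_{j-1}N$. After $i\ge0$ runs, evaluate $S_{i\ell}(\varphi^c-c)$ at the center $f^{-i\ell}x_{ik_{j-1}}$ of the current disk. Starting from $x_{ik_{j-1}}$, run $R_{j-1}^+$ if this value is at most $0$, and run $R_{j-1}^-$ otherwise. On the current disk, the sum differs from its value at the center by at most
\[
r_i=\sum_{s=1}^{i\ell}\operatorname{osc}(\lambda^s\delta)=o(i),
\]
where $\operatorname{osc}$ is the modulus of continuity of $\varphi^c$.

For $z$ in the final disk, put $u_i=S_{i\ell}(\varphi^c-c)(z)$. The increments of $u_i$ are bounded by $C=\ell\|\varphi^c-c\|_\infty$. Since $|c|<b_{j-1}$, we have $u_{i+1}<u_i$ if $u_i>r_i$, and $u_{i+1}>u_i$ if $u_i<-r_i$. As $r_i$ is nondecreasing, induction gives $|u_i|\le r_i+C$. We stop after a fixed number $i\ge2$ of runs, chosen so that $(r_i+C)/(i\ell)\le b_j$ for both signs. This defines $R_j^\pm$ with the required averages.

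\medskip\noindent\emph{Step 3: the ergodic measure.}
Each $R_j^+$ begins with $R_{j-1}^+$, so together these rules define an infinite rule. Fix $x_0$, and let $Y_0$ be the set of points $\bigcap_kZ_k$ given by the infinite words that obey this rule. Let $Y$ be the closure of $\bigcup_{i\ge0}f^iY_0$. Every ergodic measure $\nu$ on $Y$ is a limit of empirical measures of longer and longer segments of forward orbits of points of $Y_0$. For each $j\ge1$, these orbits split into pieces of length $k_jN$ on which the average of $\varphi^c$ has modulus at most $3b_j$. Hence $\chi^c(\nu)=0$.

Let $\theta$ be the proportion of symbols $+$ in a piece with $j=1$. By \eqref{eq-block}, $\theta a-\eta\le3b_1<\eta$, so $\theta\le2\eta/a$. The empirical measure of the piece is within $\eta+2\theta$ of $\beta$. Therefore
\[
\|\nu-\beta\|\le\eta+4\eta/a.
\]

If $k_1$ divides $k$, every allowed word of length $k$ involves at least $(1-2\eta/a)k$ free choices from $F$. So there are at least $(\#F)^{(1-2\eta/a)k}$ allowed words. Two different allowed words first differ at a place where both symbols belong to $F$. By \eqref{eq-shadow}, the corresponding orbits follow the orbits of these two points within $2\delta$ for $n$ steps. Thus different words give $(kN,\delta)$-separated points of $Y_0$, and
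\[
\htop(f|_Y)\ge(1-2\eta/a)(1-\eta)(h_\beta(f)-\eta).
\]
By the variational principle, we can choose $\nu$ with $h_\nu(f)\ge\htop(f|_Y)-\eta$. Now let $\eta\to0$, with $a$ fixed. Then $\nu\to\beta$ and $\liminf h_\nu(f)\ge h_\beta(f)$. By (P1), the entropies converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $T(\mu)=(\chi^c(\mu),h_\mu(f))$. For $\chi\in(\chi_{\min},0]$, put
\[
\widetilde H(\chi)=\sup\{h_\mu(f):\mu\in\cK_0,\ \chi^c(\mu)=\chi\}\ge H^c(\chi).
\]
This function is concave, hence lower semicontinuous on $(\chi_{\min},0]$. So the set
\[
U=\{(\chi,h):\chi_{\min}<\chi\le0,\ 0<h<\widetilde H(\chi)\}\supset\Omega^-
\]
is bounded, convex and relatively open in $\{\chi\le0\}$. Let $\cK=\cK_0\cap T^{-1}(U)$. By (P5) and the convexity of $\cK_0$, we have $T(\cK)=U$.

We check the hypotheses of Lemma \ref{lem-correct} at $\beta\in\cK$. If $\chi^c(\beta)<0$, take $L=\R^2$ and use the definition of $\cK_0$. If $\chi^c(\beta)=0$, take $L=\{0\}\times\R$ and use Lemma \ref{lem-zero}. In both cases the approximating ergodic measures belong to $\cK_0$, and eventually to $\cK$. Thus $\cK$ is $T$-flexible.

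For (1), apply Lemma \ref{lem-bary} to $U$ and choose $\mu_i\in\cK$ with $T(\mu_i)=z^i$. With $E$ from Theorem \ref{thmE}, the required family is $\mu_{\chi,h}=E(p(\chi,h))$. For (2), the two given measures belong to $\cK$ by (P2). Apply Theorem \ref{thmE} to this pair and take $\mu_t=E(1-t,t)$.
\end{proof}

\end{document}
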